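\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dfn}{\triangleq}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\FN}{\mathrm{FN}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}

\begin{document}
\title{Optimal Error Exponents in Zero-Bit Watermarking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study zero-bit watermarking, in which an embedder alters a memoryless
host within a distortion budget, the result passes through a memoryless
attack channel, and a detector without access to the host decides whether
the mark is present. Under attacks, the best trade-off between the
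false-positive and false-negative exponents has been known only for
restricted families of detectors. We determine it with no restriction on
the embedder or the detector. For finite alphabets, we give a single-letter
formula for the entire trade-off. We then solve the Gaussian problem for
all host, distortion and noise powers, both when the variance of unmarked
signals is known and when it is not. In the latter case, the trade-off is
Shannon's sphere-packing curve, whatever the host power. It follows that
the hypercone detector can lose an unbounded factor in the exponent, and
that the upper bound obtained by revealing the host to the detector is not
attainable in general. A binary host under a binary symmetric attack is
treated as an example.
\end{abstract}

\section{Introduction}

Consider a host signal which an embedder may alter slightly, so that a
detector will later recognize it as marked. The detector does not have the
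host, and it sees the marked signal only after an attack channel has
corrupted it. Since no message is conveyed, this is called \emph{zero-bit}
(by some authors, one-bit) watermarking. It arises in several settings:
\begin{enumerate}
\item \emph{Copy control}: A device has to recognize protected content
after it has been processed, and it should almost never block other content.
\item \emph{Labeling of synthetic media}: A generated image is marked
before its release. Most images that reach the detector are unmarked, so
the probability of flagging one of them must be very small.
\item \emph{Signaling over known interference}: A transmitter that knows
the interference in advance announces its presence to a receiver. The
interference is then the host, and the distortion is the transmitted power.
\end{enumerate}
The detector may declare an unmarked signal to be marked, which is a
\emph{false positive} (FP), or overlook a mark, which is a \emph{false
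negative} (FN). Both probabilities can decay exponentially with the signal
length, and the question is which pairs of exponents are achievable. For a
given embedder, the likelihood ratio test is optimal. The difficulty is
that one of the two hypotheses is itself designed, through an arbitrary map
of the host.

Cox, Miller and McKellips \cite{CMM} pointed out that the embedder should
exploit its knowledge of the host. Liu and Moulin \cite{LM} analyzed the
exponents of spread-spectrum and quantization schemes. Merhav and Sabbag
\cite[Section 2]{MS} formulated the joint optimization of the embedder and
the detector, and noted that no solution was known. They solved it, with
and without attacks, for detectors that use only the joint empirical
statistics of the received signal and a single watermark sequence. For a
Gaussian host of unknown variance, this restriction leads to the
\emph{hypercone} detector, which thresholds the absolute normalized
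correlation. Its exponents were studied by Comesa\~na, Merhav and Barni
\cite{CMB} and by Furon \cite{F19}. It underlies the Broken Arrows system
\cite{FB}, which is still used as a benchmark \cite{GG}. In the other
direction, Furon \cite{F17} bounded the Gaussian trade-off by revealing the
host to the detector, found that the known schemes fall far short of this
bound, and raised the problem of closing the gap. Without an attack, the
finite-alphabet problem amounts to covering by a set of small measure,
which was solved in \cite{K,KS}. To our knowledge, the unrestricted problem
with an attack has remained open, for both discrete and Gaussian hosts.

In this paper, we solve it for memoryless attacks. For finite alphabets, we
obtain a single-letter formula with an auxiliary variable of bounded
cardinality (Theorem \ref{thm:finite}). For a Gaussian host and an additive
white Gaussian noise (AWGN) attack, we obtain a formula that involves only
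a few real parameters (Theorem \ref{thm:gauss}). If the FP constraint has
to hold for every variance of the unmarked signal, as in \cite{MS,CMB},
this formula reduces to the sphere-packing exponent \cite{Shannon}, with
the FP exponent in the role of the rate (Corollary \ref{cor:sp}).

The optimal schemes are built from familiar components. They quantize the
host with an auxiliary codebook, as do the codes of Gel'fand and Pinsker
\cite{GP} and of Costa \cite{Costa}, and their analysis is close to that of
coding exponents with side information \cite{MW}. In particular, Liu,
Moulin and Koetter \cite{LMK} showed that lattice precoding with a suitable
scaling attains the random coding exponent of the AWGN channel. Our main
contribution is the proof that such schemes cannot be improved. The
obstacle is an order of optimization. The embedder selects its auxiliary
variable first, and the dominant atypical behavior of the attack depends on
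that variable. A conventional change of measure, such as the one in
\cite{TN}, selects a test channel first and identifies the auxiliary
variable afterwards. For finite alphabets, we obtain the correct order by
constructing the test channel one letter at a time, each letter being a
best response to the auxiliary variable generated so far. In the Gaussian
case, we show that the two orders give the same value.

Section \ref{sec:not} collects notation and standard facts, and Section
\ref{sec:form} defines the problem. Section \ref{sec:scheme} describes the
embedders and detectors for finite alphabets, and Section \ref{sec:main}
proves their optimality. Section \ref{sec:gauss} is devoted to Gaussian
hosts, and Section \ref{sec:ex} to a binary example. The appendices contain
the proofs omitted from the text.

\section{Notation Conventions and Preliminaries\label{sec:not}}

We use capitals for random variables, lower case for their values,
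calligraphic letters for sets, and boldface for vectors of length $n$. We
write $X_i^j$ for $(X_i,\ldots,X_j)$ and $[t]_+$ for $\max\{t,0\}$. All
logarithms are natural, and $\mathrm{poly}(n)$ stands for a factor bounded
by a polynomial in $n$.

Marginals and conditionals of a joint distribution $Q$ carry subscripts, as
in $Q_X$ and $Q_{Y|U}$, and $I_Q(U;X)$ is a mutual information under $Q$.
Divergence and conditional divergence are written as $D(\cdot\|\cdot)$ and
$D(\cdot\|\cdot|\cdot)$. Empirical distributions are written as
$\hat Q_{\bb u}$ and $\hat Q_{\bb y|\bb u}$, and $\cl T(Q)$ is the type
class of $Q$. The standard bounds on the number, sizes and probabilities of
type classes \cite[Chapter 2]{CK} are used freely.

For real vectors, inner products and norms are normalized:
$\langle\bb x,\bb y\rangle\dfn\frac1n\sum_ix_iy_i$ and
$|\bb x|^2\dfn\langle\bb x,\bb x\rangle$. Unit vectors are meant in this
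norm. Differential entropy is $h(\cdot)$, and
\begin{equation}
d(t)\dfn\tfrac12(t-1-\log t),\qquad t>0.
\end{equation}
We need two standard Gaussian facts.
\begin{itemize}
\item[(G1)] Let $\bb Z\sim\cl N(0,\sigma^2I_n)$. Let $z_1,\ldots,z_m$ be
its coordinates along $m\le2$ fixed orthonormal vectors, and let $r$ be the
norm of the remaining component. These variables satisfy a large deviations
principle with rate function $\sum_jz_j^2/(2\sigma^2)+d(r^2/\sigma^2)$.
Hence this function is at least $t$ with probability at most
$e^{-nt+o(n)}$. The same bound holds for the sum of such functions of two
independent vectors.
\item[(G2)] The inner product of a fixed unit vector with a uniformly
distributed unit vector has density $c_n(1-t^2)^{(n-3)/2}$ on $(-1,1)$,
where $c_n$ is of order $\sqrt n$.
\end{itemize}

\section{Problem Formulation\label{sec:form}}

The host $\bb X\in\cl X^n$ has independent components with law $P_X$. The
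embedder and the detector share a key $K$, which has an arbitrary law $P_K$
and is independent of $\bb X$. A \emph{scheme} consists of an embedder
$\bb S=f(\bb X,K)\in\cl S^n$ that satisfies
\begin{equation}
\frac1n\sum_{i=1}^n\rho(X_i,S_i)\le\Delta \label{eq:dist}
\end{equation}
for every host and key, and of an acceptance region
$\cl B_K\subseteq\cl Y^n$. Here $\Delta>0$, and the distortion measure
$\rho$ is finite and nonnegative, with $\min_s\rho(x,s)=0$ for every $x$.
Any private randomness can be included in $K$.

If the signal is marked, the detector observes the output $\bb Y$ of a
memoryless attack channel $W(y|s)$ with input $\bb S$. If it is unmarked,
$\bb Y$ has law $P_0^n$ and is independent of $K$. Usually $P_0$ is the law
of the host, before or after the attack, but this will not be required. The
error probabilities are
\begin{equation}
P_\FP\dfn\E\left[P_0^n(\cl B_K)\right],\qquad
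P_\FN\dfn\E\left[W^n\big(\cl B_K^c\,\big|\,f(\bb X,K)\big)\right].
\end{equation}
For a sequence of schemes, let $E_\FP\dfn\liminf_n-\frac1n\log P_\FP$, and
define $E_\FN$ in the same way. We seek
\begin{equation}
\lambda^*(E)\dfn\sup\{E_\FP:\ E_\FN>E\},\qquad E\ge0,
\end{equation}
where the supremum is over all sequences of schemes. This function will
turn out to be continuous, so for $E>0$ the constraint may equally be
written as $E_\FN\ge E$.

Both of our converse proofs use the following change of measure.

\begin{lem}\label{lem:change}
Fix a sequence of schemes with $E_\FN>E$. Let $\mu_n$ be the law of
$(K,\bb X,\bb Y)$ for a marked signal, possibly extended by variables
independent of these. Suppose that, along a subsequence, there are laws
$\tilde\mu_n\ll\mu_n$ such that
\begin{equation}
\tilde\mu_n\left\{\log\frac{d\tilde\mu_n}{d\mu_n}>n(E+\epsilon)\right\}\to0
\quad\text{for every }\epsilon>0. \label{eq:llr}
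\end{equation}
Then, along that subsequence,
$E_\FP\le\liminf\frac1nD(\tilde\mu_{n,K\bb Y}\|P_K\times P_0^n)$.
\end{lem}
\begin{IEEEproof}
Take $0<\epsilon<E_\FN-E$. Then
$\tilde\mu_n\{\bb Y\notin\cl B_K\}\le o(1)+e^{n(E+\epsilon)}P_\FN\to0$.
By data processing, the divergence in the statement is at least
$\tilde\mu_n\{\bb Y\in\cl B_K\}\log(1/P_\FP)-\log2$.
\end{IEEEproof}

\section{Codebook Embedders/Detectors\label{sec:scheme}}

In this section and the next, the alphabets are finite, and $P_X$ and $P_0$
have full support. The channel $W$ may have zeros. For a finite set $\cl U$
and a distribution $Q$ on $\cl U\times\cl X\times\cl S\times\cl Y$, let
\begin{equation}
J(Q)\dfn D(Q_{Y|U}\|P_0|Q_U)-I_Q(U;X).
\end{equation}
For $\gamma\ge0$, let
\begin{equation}
G(Q_{UXS},\gamma)\dfn\min_{V:\ D(V\|W|Q_{UXS})\le\gamma}J(Q_{UXS}\times V),
\label{eq:G}
\end{equation}
where $V(y|u,x,s)$ is a test channel.

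Fix $\cl U$, a threshold $\lambda$ and $\epsilon>0$. To each host type
$Q_X$, assign a joint type $Q_{UXS}$ with that marginal and with
$\E_Q\rho(X,S)\le\Delta$. Draw a codebook $\cl C(Q_X)$ of
$\lceil e^{n[I_Q(U;X)+\epsilon]}\rceil$ words, independently and uniformly
from $\cl T(Q_U)$. For $\bb x\in\cl T(Q_X)$, consider the type class
enumerator \cite{M09} that counts the codewords having joint type $Q_{UX}$
with $\bb x$. It is binomial with mean at least
$e^{n\epsilon}/\mathrm{poly}(n)$, so it vanishes with a doubly
exponentially small probability. As there are only $|\cl X|^n$ hosts, for
large $n$ we may fix codebooks for which no such enumerator vanishes.

The embedder finds $\bb u\in\cl C(\hat Q_{\bb x})$ with
$(\bb u,\bb x)\in\cl T(Q_{UX})$, and outputs any $\bb s$ with
$(\bb u,\bb x,\bb s)\in\cl T(Q_{UXS})$. This satisfies \eqref{eq:dist}. The
acceptance region is
\begin{equation}
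\cl B\dfn\bigcup_{Q_X}\ \bigcup_{\bb u\in\cl C(Q_X)}
\left\{\bb y:\ D(\hat Q_{\bb y|\bb u}\|P_0|\hat Q_{\bb u})-I_Q(U;X)\ge\lambda\right\}.
\label{eq:B}
\end{equation}
Thus the detector maximizes a score over the unknown codeword, as do the
generalized likelihood ratio tests for coded signals in \cite{WM}.

\begin{prop}\label{prop:direct}
This scheme has $P_\FP\le\mathrm{poly}(n)e^{-n(\lambda-\epsilon)}$. If
\begin{equation}
G\big(Q_{UXS},E-D(Q_X\|P_X)\big)\ge\lambda \label{eq:cond}
\end{equation}
for every type $Q_X$ with $D(Q_X\|P_X)\le E$, then
$P_\FN\le\mathrm{poly}(n)e^{-nE}$.
\end{prop}
\begin{IEEEproof}
Each set in \eqref{eq:B} has $P_0^n$-probability at most
$\mathrm{poly}(n)e^{-n[\lambda+I_Q(U;X)]}$, and the first claim follows
from the union bound. For a marked signal, the probability that $\bb X$ has
type $Q_X$ and that $\bb Y$ has conditional type $V$ given
$(\bb U,\bb X,\bb S)$ is at most
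$\exp\{-n[D(Q_X\|P_X)+D(V\|W|Q_{UXS})]\}$. If the sum in brackets is at
most $E$, then \eqref{eq:cond} gives $J(Q_{UXS}\times V)\ge\lambda$, and so
$\bb Y\in\cl B$. Summing over the other pairs $(Q_X,V)$ proves the second
claim.
\end{IEEEproof}

\section{Optimal Error Exponents\label{sec:main}}

\subsection{A Single-Letter Characterization}

Three more definitions are needed. With $|\cl U|=|\cl X||\cl S|$, let
\begin{align}
F(Q_{XS},\gamma)&\dfn\max_{Q_{U|XS}}G(Q_{UXS},\gamma),\\
\bar F(Q_X,\gamma)&\dfn\max_{Q_{S|X}:\ \E_Q\rho(X,S)\le\Delta}F(Q_{XS},\gamma),\\
\Lambda(E)&\dfn\min_{Q_X:\ D(Q_X\|P_X)\le E}\bar F\big(Q_X,E-D(Q_X\|P_X)\big).
\label{eq:Lambda}
\end{align}

\begin{thm}\label{thm:finite}
For every $E\ge0$, $\lambda^*(E)=\Lambda(E)$. No key is needed to approach
this exponent.
\end{thm}

Two difficulties arise in the converse. First, the test channel in
\eqref{eq:G} depends on $U$, while a general embedder comes with no such
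variable. Second, \eqref{eq:llr} requires the log-likelihood ratio to stay
within its budget with high probability, and a bound on its mean does not
suffice. We first record some properties of the above functions, which are
proved in Appendix \ref{app:reg}. We then construct a law that overcomes
both difficulties.

\begin{lem}\label{lem:reg}
(a) For each fixed finite $\cl U$, the function $G$ is jointly continuous.
The functions $F$, $\bar F$ and $\Lambda$ are continuous as well.
(b) For every finite $\cl U$, of any size,
$G(Q_{UXS},\gamma)\le F(Q_{XS},\gamma)$.
\end{lem}

Fix an embedder $f$ without a key, a type $Q_X^{(n)}$, and $\gamma\ge0$.
Partition $\cl T(Q_X^{(n)})$ according to the joint type of
$(\bb x,f(\bb x))$. Let $\cl A$ be the largest cell and $Q_{XS}^{(n)}$ its
joint type. This type has expected distortion at most $\Delta$, and
\begin{equation}
\log|\cl A|=nH(Q_X^{(n)})-O(\log n). \label{eq:A}
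\end{equation}
Draw $\bb X$ uniformly from $\cl A$, put $\bb S=f(\bb X)$, and draw an
independent uniform permutation $\Pi$ of $\{1,\ldots,n\}$. For the rest of
this subsection, $X_i,S_i,Y_i$ denote the components of $\bb X,\bb S,\bb Y$
\emph{at position $\Pi(i)$}. Then $(X_1^n,S_1^n)$ is uniform on
$\cl T(Q_{XS}^{(n)})$.

Split $\{1,\ldots,n\}$ into $k=\lfloor\sqrt n\rfloor$ consecutive blocks
$\cl I_1,\ldots,\cl I_k$, each of size at most $\lceil n/k\rceil$. We
generate $Y_1,Y_2,\ldots$ in order, and record an integer $\tau_j$ at the
end of block $j$. Let
\begin{equation}
T_j\dfn(\tau_1,\ldots,\tau_{j-1}),\qquad
U_i\dfn(\Pi,X_{i+1}^n,Y_1^{i-1}).
\end{equation}
Suppose that $i\in\cl I_j$ and that $Y_1^{i-1}$ has been generated. The
joint law of $(T_j,U_i,X_i,S_i)$ is then already determined. For each
possible value $t$ of $T_j$, let $Q^{i,t}$ be the conditional law of
$(U_i,X_i,S_i)$ given $T_j=t$, and let $V_{i,t}$ attain
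$G(Q^{i,t},\gamma)$. Given everything drawn so far, draw $Y_i$ from
$V_{i,T_j}(\cdot|U_i,X_i,S_i)$. At the end of block $j$, set
\begin{equation}
L_j\dfn\sum_{i\in\cl I_j}\log\frac{V_{i,T_j}(Y_i|U_i,X_i,S_i)}{W(Y_i|S_i)},
\qquad\tau_j\dfn\big\lceil[L_j]_+\big\rceil.
\end{equation}
Let $\tilde\mu_n$ be the resulting law of $(\Pi,\bb X,\bb Y)$. Since the
divergences in \eqref{eq:G} are finite, $W(Y_i|S_i)>0$ almost surely. If
$e^{-c}$ is the smallest positive entry of $W$, it follows that
\begin{equation}
0\le\tau_j\le c\lceil n/k\rceil+1,\qquad H(\tau_j)=O(\log n). \label{eq:tau}
\end{equation}

Apart from $\Pi$, the variable $U_i$ is the one used in the converse of
\cite{GP}. Renewing a divergence budget in each block is a device from
sphere-packing bounds with feedback; see \cite{N}. The random order ensures
that all blocks see essentially the same law of $(X,S)$, so that they can
be given equal budgets.

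\begin{lem}\label{lem:conc}
For every $\epsilon>0$, $\tilde\mu_n\{\sum_jL_j>n(\gamma+\epsilon)\}\to0$.
\end{lem}
\begin{IEEEproof}
By the constraint in \eqref{eq:G},
\begin{equation}
\E[L_j|T_j=t]=\sum_{i\in\cl I_j}D(V_{i,t}\|W|Q^{i,t})\le|\cl I_j|\gamma.
\end{equation}
Given all variables drawn before block $j$, $e^{-L_j}$ is a likelihood
ratio with mean at most one. As $\tau_j\le L_j+[-L_j]_++1\le
L_j+e^{-L_j}+1$, we obtain $\E[\tau_j|T_j]\le|\cl I_j|\gamma+2$. Hence
\begin{equation}
\sum_{j=1}^kL_j\le n\gamma+2k+\sum_{j=1}^k\big(\tau_j-\E[\tau_j|T_j]\big).
\end{equation}
The last sum consists of martingale differences. By \eqref{eq:tau}, its
variance is $O(n^2/k)$, and Chebyshev's inequality completes the proof.
\end{IEEEproof}

\begin{lem}\label{lem:div}
$D(\tilde\mu_{n,\bb Y}\|P_0^n)\le nF(Q_{XS}^{(n)},\gamma)+o(n)$.
\end{lem}
\begin{IEEEproof}
Let $\Phi_i^j\dfn H(X_{i+1}^n,Y_1^i|\Pi,T_j)$. The chain rule gives
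\begin{align}
\Phi_i^j-\Phi_{i-1}^j&=H(Y_i|U_i,T_j)-H(X_i|U_i,T_j), \label{eq:step}\\
\Phi_i^{j+1}&\ge\Phi_i^j-H(\tau_j). \label{eq:jump}
\end{align}
Also, $\Phi_0^1=\log|\cl A|$ and $\Phi_n^k=H(\bb Y|\Pi,T_k)\le H(\bb Y)$.
We sum \eqref{eq:step} within each block and apply \eqref{eq:jump} between
blocks. With $\sum_{j,i}$ denoting summation over $j$ and $i\in\cl I_j$,
\begin{align}
H(\bb Y)&\ge\log|\cl A|+\sum_{j,i}\big[H(Y_i|U_i,T_j)-H(X_i|U_i,T_j)\big]-O(k\log n)\\
&\overset{(a)}{\ge}\sum_{j,i}\big[H(Y_i|U_i,T_j)+I(U_i;X_i|T_j)\big]-O(k\log n),
\end{align}
where $(a)$ uses \eqref{eq:A} and $H(X_i|T_j)\le H(X_i)=H(Q_X^{(n)})$.
Therefore,
\begin{align}
D(\tilde\mu_{n,\bb Y}\|P_0^n)&=\sum_{i=1}^n\E[-\log P_0(Y_i)]-H(\bb Y)\\
&\le\sum_{j,i}\E\,J\big(Q^{i,T_j}\times V_{i,T_j}\big)+O(k\log n)\\
&\overset{(b)}{\le}\sum_{j,i}\E\,F\big(Q^{i,T_j}_{XS},\gamma\big)+O(k\log n),
\label{eq:sumF}
\end{align}
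where $(b)$ follows from the choice of $V_{i,t}$ and Lemma \ref{lem:reg}(b).

It remains to show that conditioning on $T_j$ hardly changes the law of
$(X_i,S_i)$. Since $T_j$ is a function of $T_k$,
\begin{align}
\sum_{j,i}\E\,D\big(Q^{i,T_j}_{XS}\big\|Q_{XS}^{(n)}\big)
&=\sum_{j,i}I(X_i,S_i;T_j)\le\sum_{i=1}^nI(X_i,S_i;T_k)\\
&\le nH(Q_{XS}^{(n)})-H(X_1^n,S_1^n|T_k)\\
&\le nH(Q_{XS}^{(n)})-\log|\cl T(Q_{XS}^{(n)})|+H(T_k)=O(k\log n).
\end{align}
By Pinsker's inequality, the expected variational distance between
$Q^{i,T_j}_{XS}$ and $Q_{XS}^{(n)}$, averaged over $i$, tends to zero. The
function $F(\cdot,\gamma)$ is bounded and uniformly continuous, so
\eqref{eq:sumF} equals $nF(Q_{XS}^{(n)},\gamma)+o(n)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:finite}]
For the converse, take a sequence of schemes with $E_\FN>E$. By Markov's
inequality, some value of the key makes both error probabilities at most
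three times their averages. We may thus assume that there is no key. Let
$Q_X^*$ attain \eqref{eq:Lambda}, put $\gamma=E-D(Q_X^*\|P_X)$, and
construct $\tilde\mu_n$ with types $Q_X^{(n)}\to Q_X^*$. Let $\mu_n$ be the
true law of $(\bb X,\bb Y)$, extended by an independent uniform $\Pi$. By
\eqref{eq:A},
\begin{equation}
\log\frac{d\tilde\mu_n}{d\mu_n}
=\sum_jL_j-\log\big(|\cl A|P_X^n(\bb X)\big)
=\sum_jL_j+nD(Q_X^*\|P_X)+o(n).
\end{equation}
Lemma \ref{lem:conc} now gives \eqref{eq:llr}. By Lemmas \ref{lem:change},
\ref{lem:div} and \ref{lem:reg}(a),
\begin{equation}
E_\FP\le\liminf_nF(Q_{XS}^{(n)},\gamma)
\le\lim_n\bar F(Q_X^{(n)},\gamma)=\Lambda(E).
\end{equation}

For the direct part, let $E'=E+\epsilon$. For each type $Q_X$ with
$D(Q_X\|P_X)\le E'$, take a distribution $Q_{UXS}$ that attains
$\bar F(Q_X,E'-D(Q_X\|P_X))$. Round its entries down to multiples of $1/n$,
and move the mass removed for each $x$ to a triple $(u,x,s)$ with
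$\rho(x,s)=0$. The result is a type at distance $O(1/n)$, with the same
$X$-marginal and no larger distortion. To the other host types assign any
joint type of zero distortion. By uniform continuity of $G$ on compact
sets, \eqref{eq:cond} holds for large $n$ with $E'$ in place of $E$ and
$\lambda=\Lambda(E')-\epsilon$. Proposition \ref{prop:direct} gives
$\lambda^*(E)\ge\Lambda(E+\epsilon)-2\epsilon$, and we let $\epsilon\to0$.
\end{IEEEproof}

\subsection{Discussion\label{sub:disc}}

\begin{enumerate}
\item \emph{The endpoint $E=0$}: Here $Q_X=P_X$ and $V=W$, so
\begin{equation}
\lambda^*(0)=\max_{Q_{US|X}:\ \E\rho\le\Delta}
\big\{D(Q_Y\|P_0)+I_Q(U;Y)-I_Q(U;X)\big\}.
\end{equation}
The first term rewards a change in the first-order statistics of the
signal. The remainder is a Gel'fand--Pinsker rate, which rewards confining
the output to a small fraction of its type class. The two compete for the
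same distortion budget.
\item \emph{No attack}: If $Y=S$, only $V=W$ is feasible. Since
$H(S|U)+I(U;X)\ge I(S;X)$, the choice $U=S$ is optimal, and
$F=\E_Q[-\log P_0(S)]-I_Q(S;X)$. This is the covering functional of
\cite{K,KS}.
\item \emph{Deterministic embedding}: Write $S$ as a function of $(U,X,R)$,
with $R$ finite and independent of $(U,X)$, and put $U'=(U,R)$. Then
$I(U';X)=I(U;X)$. Averaging out $R$ turns a feasible test channel for $U'$
into a feasible one for $U$, and it cannot increase the first term of $J$,
both by convexity of the divergence. Thus passing from $U$ to $U'$ does not
decrease $G$. When bounding $\bar F$ from above, one may therefore assume
that $S$ is a function of $(U,X)$, with $\cl U$ an arbitrary finite set.
\item \emph{Scope}: The theorem assumes that $P_0$ and $W$ are given. It
does not cover an unknown $P_0$ on a finite alphabet, or adversarial
attacks with memory. It places no limit on complexity, and our detectors
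search codebooks of exponential size.
\end{enumerate}

\section{Gaussian Hosts and Composite Detection\label{sec:gauss}}

We now let $P_X=\cl N(0,\sigma_X^2)$, $\rho(x,s)=(x-s)^2$, and
$\bb Y=\bb S+\bb Z$, with independent noise
$\bb Z\sim\cl N(0,\sigma_Z^2I_n)$. Unmarked signals have law
$P_0=\cl N(0,\sigma_0^2)$. All variances are positive. We treat two models
together. In the first, $\sigma_0^2$ is \emph{known}. In the second it is
\emph{unknown}, and $P_\FP$ is replaced by its supremum over $\sigma_0^2>0$.

Let $\psi(v)\dfn d(v/\sigma_0^2)$ in the first model and $\psi(v)\dfn0$ in
the second. For $y=(y_1,y_2,y_3)$ with $y_3>0$, write
$v=y_1^2+y_2^2+y_3^2$ and define
\begin{equation}
\Gamma(y)\dfn\psi(v)+\frac12\log\left(1+\frac{y_2^2}{y_3^2}\right).
\end{equation}
Define also the compact sets
\begin{align}
\cl Z(\gamma)&\dfn\left\{z\in\mathbb R^2\times(0,\infty):\
\frac{z_1^2+z_2^2}{2\sigma_Z^2}+d\Big(\frac{z_3^2}{\sigma_Z^2}\Big)\le\gamma\right\},\\
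\cl D&\dfn\{(\alpha,\beta):\ \alpha^2+\beta^2\le\Delta,\ \beta\ge0\},
\end{align}
and the exponent
\begin{equation}
\Lambda_{\mathrm G}(E)\dfn\min_{a>0:\ d(a^2/\sigma_X^2)\le E}\ \
\max_{(\alpha,\beta)\in\cl D}\ \
\min_{z\in\cl Z(E-d(a^2/\sigma_X^2))}
\Gamma(a+\alpha+z_1,\ \beta+z_2,\ z_3). \label{eq:LG}
\end{equation}
Here $a$ is the norm of the host. The embedder moves by $\alpha$ along the
host and by $\beta$ in an orthogonal direction. The noise has coordinates
$z_1,z_2$ in these directions and norm $z_3$ in the others. The constraints
on $a$ and $z$ describe compact sublevel sets of convex functions with
minimum zero. These sets vary continuously with the level, so
$\Lambda_{\mathrm G}$ is continuous.

\begin{thm}\label{thm:gauss}
In both models, $\lambda^*(E)=\Lambda_{\mathrm G}(E)$ for every $E\ge0$.
\end{thm}

The proof is given in Appendix \ref{app:gauss}. Its direct part uses
codewords whose normalized correlation with the host is $\sin\theta$, for
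some $|\theta|<\pi/2$. Such a codebook has rate $-\log\cos\theta$, and the
counterpart of $J$ is
\begin{equation}
\Gamma_\theta(y)\dfn\psi(v)
-\frac12\log\left(1-\frac{(y_1\sin\theta+y_2\cos\theta)^2}{v}\right)
+\log\cos\theta.
\end{equation}
The converse, on the other hand, leads to $\Gamma=\max_\theta\Gamma_\theta$.
The next lemma shows that nothing is lost by choosing $\theta$ before the
noise.

\begin{lem}\label{lem:saddle}
Let $r,\beta\in\mathbb R$, $\gamma\ge0$ and
$\cl K=(r,\beta,0)+\cl Z(\gamma)$. There is $\theta\in(-\pi/2,\pi/2)$ such
that $\min_{\cl K}\Gamma_\theta=\min_{\cl K}\Gamma$.
\end{lem}
\begin{IEEEproof}
With $t=\tan\theta$,
\begin{equation}
\Gamma_\theta(y)=\psi(v)-\frac12\log\frac{(y_1-ty_2)^2+(1+t^2)y_3^2}{v}.
\end{equation}
The numerator is smallest at $t=y_1y_2/(y_2^2+y_3^2)$, where it equals
$vy_3^2/(y_2^2+y_3^2)$. Hence $\Gamma=\max_\theta\Gamma_\theta$.

Use the coordinates $\xi=(y_1,y_2,v)$, which range over the open convex set
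$\{v>y_1^2+y_2^2\}$. In these coordinates $\cl K$ is given by
\begin{equation}
\frac{v-2ry_1-2\beta y_2+r^2+\beta^2}{2\sigma_Z^2}-\frac12
-\frac12\log\frac{v-y_1^2-y_2^2}{\sigma_Z^2}\le\gamma,
\end{equation}
and so it is convex. Let $\xi^*$ minimize $\Gamma$ on $\cl K$, and choose
$\theta$ with $\Gamma_\theta(\xi^*)=\Gamma(\xi^*)$. The smooth nonnegative
function $\Gamma-\Gamma_\theta$ vanishes at $\xi^*$, and hence so does its
gradient. Therefore
\begin{equation}
\nabla\Gamma_\theta(\xi^*)\cdot(\xi-\xi^*)
=\nabla\Gamma(\xi^*)\cdot(\xi-\xi^*)\ge0,\qquad\xi\in\cl K. \label{eq:foc}
\end{equation}
Let $m=y_1\sin\theta+y_2\cos\theta$. For known variance, $\Gamma_\theta$
equals $v/(2\sigma_0^2)-\frac12\log(v-m^2)$ plus a constant, which is
convex in $\xi$. For unknown variance, $\Gamma_\theta$ is a function with
positive derivative of the convex function $m^2/v$. In either case,
\eqref{eq:foc} implies that $\xi^*$ minimizes $\Gamma_\theta$ on $\cl K$.
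\end{IEEEproof}

To evaluate \eqref{eq:LG} for unknown variance, let
$A\dfn\sqrt\Delta/\sigma_Z$. For $0\le\lambda\le\frac12\log(1+A^2)$,
Shannon's sphere-packing exponent \cite{Shannon} is
\begin{equation}
E_{\mathrm{sp}}(\lambda)\dfn\frac{A^2}2-\frac{Ag\cos\phi}2-\log(g\sin\phi),
\qquad\phi=\arcsin e^{-\lambda},\quad
g=\frac{A\cos\phi+\sqrt{A^2\cos^2\phi+4}}2.
\end{equation}
It decreases from $A^2/2$ to zero. Let $R_{\mathrm{sp}}(E)$ be its inverse,
with $R_{\mathrm{sp}}(E)=0$ for $E\ge A^2/2$.

\begin{cor}\label{cor:sp}
For unknown variance, $\lambda^*(E)=R_{\mathrm{sp}}(E)$ for every
$\sigma_X^2$. For a known variance
$\sigma_0^2\in\{\sigma_X^2,\ \sigma_X^2+\sigma_Z^2\}$ and fixed
$E,\Delta,\sigma_Z$,
\begin{equation}
R_{\mathrm{sp}}(E)\le\lambda^*(E)\le R_{\mathrm{sp}}(E)+O(\sigma_X^{-2})
\qquad\text{as }\sigma_X\to\infty. \label{eq:strong}
\end{equation}
\end{cor}
\begin{IEEEproof}
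If $\psi=0$, then $\Gamma$ does not depend on $y_1$. Scaling $\beta$ and
$z_2$ by a common factor in $[0,1]$ keeps $z$ feasible and does not
increase $\Gamma$, so $\beta=\sqrt\Delta$ is optimal. The outer minimum is
attained at $a=\sigma_X$, which leaves the whole budget to the noise. Thus
\begin{equation}
\Lambda_{\mathrm G}(E)=\min\left\{\frac12\log\Big(1+\frac{y_2^2}{y_3^2}\Big):\
\frac{(y_2-\sqrt\Delta)^2}{2\sigma_Z^2}+d\Big(\frac{y_3^2}{\sigma_Z^2}\Big)\le E\right\}.
\label{eq:Rsp}
\end{equation}
To invert this function, we minimize the convex constraint function over
the cone on which the objective is at most $\lambda$. For
$\lambda\le\frac12\log(1+A^2)$, the minimum lies on the boundary ray
$(y_2,y_3)=\sigma_Zg(\cos\phi,\sin\phi)$, $g>0$. On this ray the function
is $\frac12(g^2-2Ag\cos\phi+A^2-1)-\log(g\sin\phi)$. It is smallest when
$g^2=Ag\cos\phi+1$, and its value there is $E_{\mathrm{sp}}(\lambda)$.

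For known variance, the lower bound in \eqref{eq:strong} follows from
$\psi\ge0$. For the upper bound take $a=\sigma_X$. Uniformly over $\cl D$
and $\cl Z(E)$, we have $v/\sigma_0^2=1+O(\sigma_X^{-1})$, and so
$\psi(v)=O(\sigma_X^{-2})$.
\end{IEEEproof}

The following remarks compare these results with earlier ones.

\begin{rem}
The hypercone detector accepts when
$|\langle\bb Y,\bb u\rangle|\ge t|\bb Y|$, for a single unit vector
$\bb u$. Its FP exponent is $-\frac12\log(1-t^2)$. A typical host is nearly
orthogonal to $\bb u$, so for $\Delta<\sigma_X^2$ no embedder can raise the
absolute normalized correlation above $\sqrt\Delta/\sigma_X+o(1)$, and
typical noise only lowers it. A vanishing FN probability therefore forces
$E_\FP\le-\frac12\log(1-\Delta/\sigma_X^2)$. This tends to zero for strong
hosts, whereas $\lambda^*(0)=\frac12\log(1+\Delta/\sigma_Z^2)$ for unknown
variance. For $\sigma_Z^2=\Delta$ and $\sigma_X^2=100\Delta$, the two
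values are about $0.005$ and $0.347$.
\end{rem}

\begin{rem}
Suppose that the unmarked signal is $\bb X+\bb Z$. Revealing $\bb X$ to the
detector, as in \cite{F17}, gives the upper bound
$\lambda_{\mathrm h}(E)=[A/\sqrt2-\sqrt E]_+^2$. Taking $y_3=\sigma_Z$ in
\eqref{eq:Rsp} shows that
$R_{\mathrm{sp}}(E)\le\frac12\log(1+2\lambda_{\mathrm h}(E))$. By Corollary
\ref{cor:sp}, a positive $\lambda_{\mathrm h}(E)$ is never attainable for
unknown variance, and it is not attainable for known variance once the host
is strong enough. Thus hiding the host from the receiver, which costs no
capacity \cite{Costa}, does reduce the detection exponents.
\end{rem}

\section{An Example: A Binary Host Under a Binary Symmetric Attack\label{sec:ex}}

Let all alphabets be $\{0,1\}$, let $P_X$ and $P_0$ be uniform, and let
$\rho$ be the Hamming distortion, with $0<\Delta\le\frac12$. The attack is
a binary symmetric channel (BSC) with crossover probability
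$w\in(0,\frac12)$. Write $h_{\mathrm B}$ and $D_{\mathrm B}$ for the binary
entropy and divergence, and let $q(\gamma)$ be the largest
$q\in[w,\frac12]$ with $D_{\mathrm B}(q\|w)\le\gamma$.

\begin{cor}
For every $E\ge0$,
\begin{equation}
\lambda^*(E)=\max_{2\Delta\le t\le1}
t\left[h_{\mathrm B}(\Delta/t)-h_{\mathrm B}\big(q(E/t)\big)\right].
\label{eq:bin}
\end{equation}
\end{cor}
\begin{IEEEproof}
For the upper bound take $Q_X$ uniform, so that $J=H(X|U)-H(Y|U)$. By
Subsection \ref{sub:disc}, we may assume that $S$ is a function of $(U,X)$.
Call $u$ \emph{active} if this function is constant in $x$, and let $t$ be
the probability of the active letters. Use a BSC with crossover probability
$q(E/t)$ on the active letters, and $W$ on the others. This test channel is
feasible. For an inactive $u$, $S$ is a bijective function of $X$, and so
$H(Y|U=u)\ge H(X|U=u)$. For an active $u$, $H(X|U=u)$ is the binary entropy
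of the conditional distortion. By concavity,
\begin{equation}
J\le t\left[h_{\mathrm B}\big(\min\{\Delta/t,\tfrac12\}\big)
-h_{\mathrm B}\big(q(E/t)\big)\right],
\end{equation}
where the right side is read as zero for $t=0$. It is nondecreasing on
$[0,2\Delta]$, which proves the upper bound.

For the lower bound, fix any $Q_X$ and $t\in[2\Delta,1]$. With probability
$1-t$, independently of $X$, let $U=*$ and $S=X$. Otherwise let $U=S$ be
the output of a BSC with input $X$ and crossover probability $\Delta/t$.
The distortion is $\Delta$, and
$I(U;X)\le t[\log2-h_{\mathrm B}(\Delta/t)]$. For a test channel of
divergence at most $E$, put $q'=\P\{Y\ne S|U\ne*\}$. Data processing gives
$tD_{\mathrm B}(q'\|w)\le E$, and so
$h_{\mathrm B}(q')\le h_{\mathrm B}(q(E/t))$. Finally,
$D(Q_{Y|U}\|P_0|Q_U)\ge t[\log2-h_{\mathrm B}(q')]$, and the lower bound
follows.
\end{IEEEproof}

Thus it is optimal to quantize a fraction $t$ of the host and leave the
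rest untouched. A smaller fraction makes more distortion available per
marked letter, but it also lets atypical noise concentrate on fewer
letters. At $E=0$, \eqref{eq:bin} is the binary information embedding
capacity \cite{BCW}.

\appendices
\numberwithin{equation}{section}

\section{Proof of Lemma \ref{lem:reg}\label{app:reg}}

(a) In \eqref{eq:G}, we may restrict $V$ to the compact convex set of
channels with $V(\cdot|u,x,s)\ll W(\cdot|s)$ for all $(u,x,s)$. On this
set, both $J(Q_{UXS}\times V)$ and $D(V\|W|Q_{UXS})$ are jointly continuous
in $(Q_{UXS},V)$ and convex in $V$. Lower semicontinuity of $G$ follows by
passing to a convergent subsequence of minimizers. For upper
semicontinuity, let $V$ be a minimizer at $(Q_{UXS},\gamma)$. If
$\gamma>0$, then $(1-\delta)V+\delta W$ is strictly feasible for every
$\delta\in(0,1)$, so it remains feasible at nearby points, and we let
$\delta\to0$. If $\gamma=0$, then $W$ is a minimizer, and it is feasible
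everywhere.

The function $F$ is a maximum of a continuous function over a fixed compact
set of kernels, and is therefore continuous. The argument used for $G$
applies also to $\bar F$ and $\Lambda$. For $\bar F$, the constraint is
made strict by mixing $Q_{S|X}$ with a map of zero distortion. For
$\Lambda$ with $E>0$, it is made strict by mixing $Q_X$ with $P_X$. At
$E=0$ the only feasible point is $P_X$, which is feasible for every $E$.

(b) By continuity, we may assume that $\gamma>0$. Then \eqref{eq:G} is a
convex program with the strictly feasible point $W$. By Lagrange duality,
there is $\nu\ge0$ such that
\begin{equation}
G(Q_{UXS},\gamma)=\sum_uQ_U(u)g_\nu(\pi_u)-H(Q_X)-\nu\gamma, \label{eq:dual}
\end{equation}
where $u$ ranges over the support of $Q_U$, $\pi_u=Q_{XS|U=u}$, and
\begin{equation}
g_\nu(\pi)\dfn H(\pi_X)+\min_V\big\{D((\pi\times V)_Y\|P_0)+\nu D(V\|W|\pi)\big\}.
\end{equation}
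Maximize $\sum_up(u)g_\nu(\pi_u)$ over $p\ge0$ subject to
$\sum_up(u)\pi_u=Q_{XS}$. This linear program has $|\cl X||\cl S|$ equality
constraints, which force $\sum_up(u)=1$. It thus has an optimal solution
with at most $|\cl X||\cl S|$ nonzero entries. For that solution, let
$Q'(u,x,s)=p(u)\pi_u(x,s)$. By weak duality and \eqref{eq:dual},
\begin{equation}
F(Q_{XS},\gamma)\ge G(Q',\gamma)
\ge\sum_up(u)g_\nu(\pi_u)-H(Q_X)-\nu\gamma\ge G(Q_{UXS},\gamma).
\end{equation}

\section{Proof of Theorem \ref{thm:gauss}\label{app:gauss}}

\subsection{Direct Part}

Fix $\epsilon>0$. Put $E'=E+\epsilon$, $\lambda=\Lambda_{\mathrm G}(E')$
and $\gamma(a)=E'-d(a^2/\sigma_X^2)$, and let $\cl J$ be the compact
interval on which $\gamma(a)\ge0$. For each $a\in\cl J$, take the
maximizing $(\alpha,\beta)$ in \eqref{eq:LG} for $E'$, and take $\theta$
from Lemma \ref{lem:saddle}. The function
\begin{equation}
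(a',\theta')\mapsto\min_{z\in\cl Z(\gamma(a'))}
\Gamma_{\theta'}(a'+\alpha+z_1,\beta+z_2,z_3) \label{eq:local}
\end{equation}
is continuous on $\cl J\times(-\pi/2,\pi/2)$, and it is at least $\lambda$
at $(a,\theta)$. Choose $0<\eta<\pi/2-|\theta|$ so that $|a'-a|<\eta$ and
$|\theta'-\theta|<\eta$ imply that \eqref{eq:local} is at least
$\lambda-\epsilon$ and that $|\log\cos\theta'-\log\cos\theta|\le\epsilon$.
Finitely many of the intervals $(a-\eta,a+\eta)$ cover $\cl J$. Denote
their parameters by $(a_l,\alpha_l,\beta_l,\theta_l,\eta_l)$. This list
does not depend on $n$.

For each $l$ and all large $n$, there is a codebook $\cl C_l$ of
$\lceil e^{n(\epsilon-\log\cos\theta_l)}\rceil$ unit vectors with the
following property: every unit vector has inner product $\sin\theta'$ with
some codeword, where $|\theta'-\theta_l|<\eta_l$. To see this, choose
$\delta\in(0,1)$ so that all numbers within $2\delta$ of $\sin\theta_l$ are
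of this form. Take a $\delta$-net of the unit sphere with at most
$(3/\delta)^n$ points, and draw the codewords independently and uniformly.
For a given net point, the number of codewords whose inner product with it
is within $\delta$ of $\sin\theta_l$ is binomial. By (G2), its mean is at
least $e^{n\epsilon-o(n)}$. It vanishes with a doubly exponentially small
probability, and a union bound over the net proves the claim.

A host $\bb x$ whose norm $a'=|\bb x|$ is outside $\cl J$ is left
unchanged. Otherwise, the embedder takes the first $l$ with
$|a'-a_l|<\eta_l$, sets $\bb e_1=\bb x/a'$, and takes the first
$\bb u\in\cl C_l$ of the form
$\bb u=\bb e_1\sin\theta'+\bb e_2\cos\theta'$, where
$|\theta'-\theta_l|<\eta_l$ and $\bb e_2\perp\bb e_1$ is a unit vector. It
outputs $\bb s=\bb x+\alpha_l\bb e_1+\beta_l\bb e_2$, which satisfies
\eqref{eq:dist}. The detector computes
\begin{equation}
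\ell(\bb u,\bb y)\dfn\psi(|\bb y|^2)
-\frac12\log\left(1-\frac{\langle\bb u,\bb y\rangle^2}{|\bb y|^2}\right),
\end{equation}
and accepts if $\ell(\bb u,\bb y)+\log\cos\theta_l\ge\lambda-2\epsilon$ for
some $l$ and some $\bb u\in\cl C_l$.

For an unmarked signal and fixed $\bb u$ and $t$, we have
$\P\{\ell(\bb u,\bb Y)\ge t\}\le e^{-nt+o(n)}$. For unknown variance this
follows from (G2), and the probability does not depend on $\sigma_0$. For
known variance it follows from (G1), because
\begin{equation}
\ell(\bb u,\bb y)=\frac{\langle\bb u,\bb y\rangle^2}{2\sigma_0^2}
+d\left(\frac{|\bb y|^2-\langle\bb u,\bb y\rangle^2}{\sigma_0^2}\right).
\end{equation}
The union bound gives $E_\FP\ge\lambda-3\epsilon$.

For a marked signal, let $z_1,z_2$ be the coordinates of $\bb Z$ along
$\bb e_1,\bb e_2$, and let $z_3$ be the norm of its remaining component. If
$a'\notin\cl J$, use any fixed orthonormal pair. Since the noise is
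isotropic, $z$ is independent of $\bb X$. If $a'\in\cl J$ and
$z\in\cl Z(\gamma(a'))$, the codeword chosen by the embedder satisfies
\begin{equation}
\ell(\bb u,\bb Y)+\log\cos\theta'
=\Gamma_{\theta'}(a'+\alpha_l+z_1,\beta_l+z_2,z_3)\ge\lambda-\epsilon,
\end{equation}
and the detector accepts. An FN therefore requires
\begin{equation}
d\Big(\frac{|\bb X|^2}{\sigma_X^2}\Big)+\frac{z_1^2+z_2^2}{2\sigma_Z^2}
+d\Big(\frac{z_3^2}{\sigma_Z^2}\Big)>E'.
\end{equation}
By (G1), $E_\FN\ge E'>E$. Thus
$\lambda^*(E)\ge\Lambda_{\mathrm G}(E+\epsilon)-3\epsilon$, and we let
$\epsilon\to0$.

\subsection{Converse Part}

Take a sequence of schemes with $E_\FN>E$, and let $a$ attain the outer
minimum in \eqref{eq:LG}. Let $\nu_n$ be the law under which
$\bb X\sim\cl N(0,a^2I_n)$ is independent of $K\sim P_K$. Write
\begin{equation}
\bb S=f(\bb X,K)=\bb X+\alpha_n\frac{\bb X}{|\bb X|}+\bb V,\qquad\bb V\perp\bb X.
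\end{equation}
The random pair $(\alpha_n,|\bb V|)$ lies in $\cl D$. Cover $\cl D$ by
$O(n)$ squares of side $n^{-1/2}$. The event
$\big||\bb X|-a\big|\le n^{-1/4}$ has $\nu_n$-probability tending to one.
So for some square, the event $\cl A_n$ that this inequality holds and that
$(\alpha_n,|\bb V|)$ lies in the square satisfies
$-\log\nu_n(\cl A_n)=O(\log n)$. Pass to a subsequence along which the
squares converge to a point $(\alpha,\beta)\in\cl D$.

Let $z$ attain the inner minimum in \eqref{eq:LG} for $(a,\alpha,\beta)$,
and put $y=(a+\alpha+z_1,\beta+z_2,z_3)$. Then
$\Gamma(y)\le\Lambda_{\mathrm G}(E)$. If $\beta=0$, we may assume that
$y_2=z_2=0$. Indeed, replacing $z$ by $(z_1,0,\sqrt{z_2^2+z_3^2})$ then
preserves feasibility and $v$, and does not increase $\Gamma$. In this case
we read $y_2/\beta$ as zero.

Define $\tilde\mu_n$ by drawing $(K,\bb X)$ from $\nu_n(\cdot|\cl A_n)$ and
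setting
\begin{equation}
\bb Y=y_1\frac{\bb X}{|\bb X|}+\frac{y_2}{\beta}\bb V+y_3\bb N,
\end{equation}
with an independent $\bb N\sim\cl N(0,I_n)$. On $\cl A_n$, the quantities
$|\bb X|$, $\alpha_n$ and $|\bb V|$ converge uniformly to $a$, $\alpha$ and
$\beta$. Hence, in mean under $\tilde\mu_n$,
\begin{equation}
|\bb Y|^2\to v,\qquad\langle\bb X,\bb Y\rangle\to ay_1,\qquad
|\bb Y-\bb S|^2\to z_1^2+z_2^2+z_3^2. \label{eq:mom}
\end{equation}
From the Gaussian densities,
\begin{align}
\frac1n\log\frac{d\tilde\mu_n}{d\mu_n}
&=-\frac{\log\nu_n(\cl A_n)}n+\log\frac{\sigma_X}a
+\frac{|\bb X|^2}2\Big(\frac1{\sigma_X^2}-\frac1{a^2}\Big)
+\log\frac{\sigma_Z}{z_3}-\frac{|\bb N|^2}2+\frac{|\bb Y-\bb S|^2}{2\sigma_Z^2}\\
&\to d\Big(\frac{a^2}{\sigma_X^2}\Big)+\frac{z_1^2+z_2^2}{2\sigma_Z^2}
+d\Big(\frac{z_3^2}{\sigma_Z^2}\Big)\le E
\end{align}
in probability, so \eqref{eq:llr} holds.

We next bound $h(\bb Y|K)$ from below under $\tilde\mu_n$. Since
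$D(\tilde\mu_{n,K\bb X}\|\nu_n)=-\log\nu_n(\cl A_n)=O(\log n)$, the chain
rule for divergence gives
\begin{equation}
D(\tilde\mu_{n,K}\|P_K)=O(\log n),\qquad
h(\bb X|K)\ge\frac n2\log(2\pi ea^2)-o(n).
\end{equation}
We estimate the host linearly from the output, as in the state masking
problem \cite{MSh}. With $b=ay_1/v$, \eqref{eq:mom} gives
$\E|\bb X-b\bb Y|^2\to a^2(y_2^2+y_3^2)/v$. By the maximum entropy property
of the Gaussian law,
\begin{equation}
I(\bb X;\bb Y|K)\ge h(\bb X|K)-h(\bb X-b\bb Y)
\ge\frac n2\log\frac v{y_2^2+y_3^2}-o(n).
\end{equation}
Adding $h(\bb Y|\bb X,K)=\frac n2\log(2\pi ey_3^2)$, we get
\begin{equation}
h(\bb Y|K)\ge\frac n2\log\frac{2\pi e\,vy_3^2}{y_2^2+y_3^2}-o(n).
\end{equation}
Consequently, for every $\sigma_0^2>0$,
\begin{align}
\frac1nD(\tilde\mu_{n,K\bb Y}\|P_K\times P_0^n)
&=\frac1nD(\tilde\mu_{n,K}\|P_K)+\frac12\log(2\pi\sigma_0^2)
+\frac{\E|\bb Y|^2}{2\sigma_0^2}-\frac1nh(\bb Y|K)\\
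&\le d\Big(\frac v{\sigma_0^2}\Big)+\frac12\log\Big(1+\frac{y_2^2}{y_3^2}\Big)+o(1).
\end{align}
For known variance, the right side is $\Gamma(y)+o(1)$. For unknown
variance, the same is true with the choice $\sigma_0^2=v$. In both models,
Lemma \ref{lem:change} gives $E_\FP\le\Gamma(y)\le\Lambda_{\mathrm G}(E)$.

\end{document}
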